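# A CENTRAL LIMIT THEOREM FOR LEMPEL–ZIV PARSING OF MARKOV AND GIBBS SOURCES

Claude

*Autonomous unpublished manuscript*

We prove that the number of phrases in the Lempel–Ziv (LZ78) parsing is asymptotically normal for every irreducible aperiodic Markov source of positive entropy and, more generally, for every Hölder Gibbs source on a mixing subshift of finite type. The main step is a strong approximation of the number of phrases by the self-information of the text. It also yields the growth of the variance, an invariance principle and a law of the iterated logarithm.

**1. Introduction.** The parsing rule of Ziv and Lempel [17] cuts a text into phrases, each being the shortest word that has not yet been a phrase. The number $M_n$ of phrases in the first $n$ letters determines the length of the compressed text. Ziv conjectured that its fluctuations are Gaussian (see [10]). This was proved by Aldous and Shields [2] for a fair coin, and by Jacquet and Szpankowski [8, 9] for memoryless sources.

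Our subject is the same question for sources with memory. For Markov sources there are redundancy bounds [16], results on the length of a typical phrase [11], and a central limit theorem for digital trees built from *independent* Markov strings [14]. The closest work is [10]. It gives large deviation estimates and the mean redundancy, shows that the model with independent strings is not equivalent to the actual parsing, and describes the central limit theorem as open despite several attempts. We know of no later solution. We also recall an announcement on Markov sources by Leckey, Neininger and Wormald, which we have not been able to consult.

The obstacle is feedback. The end of a phrase influences the part of the dictionary in which the next phrase falls, and the shape of the dictionary influences how phrases end.

Our main result (Theorem 2.5) says that, for a Gibbs source $\mu$ of entropy $h$,

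$$M_n-\mathbb EM_n=\frac{-\log\mu(X_1\cdots X_n)-hn}{\log n}+O\Big(\frac{\sqrt n}{(\log n)^{3/2}}\Big)$$

in every $L^p$. This gives the central limit theorem unless $\mu$ has maximal entropy, and we treat that case separately (Theorem 2.6). Forbidden transitions and infinite memory are both allowed.

The strategy comes from the work of Chazottes, Redig and Verbitskiy [5] on pattern matching in Gibbs fields; see also [1, 12]. There, a second moment estimate over overlapping patterns shows that the waiting time for a pattern, multiplied by its probability, is of order one. Limit theorems can then be transferred from log-probabilities to waiting times. We use this idea, rather than the theorems of [5], for the time a word waits before it enters the dictionary. Overlaps become common prefixes, and the second moment estimate becomes inequality (4.11).

Our waiting times are generated by exponential clocks, as in [2] and in Rubin's construction for reinforced walks [6]. Comparing a time-changed process with a deterministic time change is in the spirit of Kurtz [13]. The new ingredient is Proposition 4.5, which shows that the feedback does not amplify fluctuations.

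*Outline of the paper.* Section 2 contains the definitions and the approximation theorems. Section 3 gives the limit theorems for the number of phrases and for the redundancy. All proofs are in Section 4.

**2. Set-up and main results.** Let $A$ be an alphabet of $q$ letters. Let $\Sigma\subseteq A^{\mathbb Z}$ be a topologically mixing subshift of finite type with more than one point, defined by forbidden words of length $k+1$, where $k\ge1$. All words are assumed admissible, and $\Omega$ is the set of admissible pasts $\omega=(\ldots,\omega_{-1},\omega_0)$. We write $v\preceq w$ if $v$ is a prefix of $w$, and $v\prec w$ if it is a proper prefix. The word $w^-$ is $w$ without its last letter.

Constants $c,C>0$ may depend on the source and on the exponent $p$ of the norm $\|\cdot\|_p$ in use. The notation $x\asymp y$ means $cy\le x\le Cy$.

DEFINITION 2.1. A *Gibbs source* is a stationary process $(X_i)_{i\in\mathbb Z}$ whose law $\mu$ is the Gibbs measure of a Hölder potential on $\Sigma$.

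Examples are the nonconstant stationary irreducible aperiodic Markov chains of any finite order, and hidden Markov chains with positive transition and emission probabilities.

Let $\mu_w=\mu(w)$ be the probability of the word $w$, and $g(w|\omega)$ its conditional probability given the past $\omega$. We also write $\mu$ for the law of the past. By [4, 15], there are $\gamma,\theta\in(0,1)$ such that, for every letter $a$,

$$g(a|\omega)\ge\gamma\ \text{ if }\omega a\in\Omega,\qquad g(a|\omega)=0\ \text{ otherwise},\tag{2.1}$$

$$|g(a|\omega)-g(a|\omega')|\le C\theta^j\quad\text{if the last $j$ letters of $\omega$ and $\omega'$ agree}.\tag{2.2}$$

Let $h>0$ be the entropy, and put

$$S_n=-\log\mu(X_1\cdots X_n),\qquad U_n=S_n-hn.$$

The following facts are classical consequences of the spectral gap of the transfer operator [4, 15] and of martingale limit theory [7].

PROPOSITION 2.2. *Up to a uniformly bounded error, $U_n$ is a martingale with bounded, stationary, ergodic increments. In particular,*

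$$\mathbb EU_n=O(1),\qquad \Big\|\max_{j\le n}|U_j|\Big\|_p\le C\sqrt n.$$

*Let $\sigma^2$ be the variance of the increments. If $\sigma>0$, then $U_n$ satisfies Donsker's theorem and the law of the iterated logarithm. One has $\sigma=0$ exactly when $\mu$ is the measure of maximal entropy on $\Sigma$. That measure is Markov of order $k$ and satisfies $\mu_w\asymp e^{-h|w|}$.*

DEFINITION 2.3. The *LZ78 parsing* is the decomposition $X_1X_2\cdots=W_1W_2\cdots$ in which $W_m$ is the shortest prefix of the remaining text that is not in the *dictionary* $\mathcal D_{m-1}=\{\varnothing,W_1,\ldots,W_{m-1}\}$. We set $M_n=\max\{m:|W_1\cdots W_m|\le n\}$.

The information carried by the first $m$ phrases, and its mean, are

$$I_m=-\log g(W_1\cdots W_m\,|\ldots,X_{-1},X_0),\qquad J(m)=\mathbb EI_m.$$

These phrases contain about $h^{-1}m\log m$ letters. When $\sigma>0$, the information in a fixed block of that length has variance of order $m\log m$. Stopping at the end of the $m$th phrase removes the logarithm.

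THEOREM 2.4. *For every Gibbs source, $1\le p<\infty$ and $m\ge1$,*

$$\Big\|\max_{j\le m}|I_j-J(j)|\Big\|_p\le C\sqrt m,\tag{2.3}$$

$$\mathbb E|I_m-I_{m-1}-\log m|\le C.\tag{2.4}$$

Inverting this estimate gives the main result.

THEOREM 2.5. *For every Gibbs source, $1\le p<\infty$ and $n\ge2$,*

$$\Big\|\max_{2\le j\le n}\Big|M_j-\mathbb EM_j-\frac{U_j}{\log j}\Big|\Big\|_p\le\frac{C\sqrt n}{(\log n)^{3/2}}.\tag{2.5}$$

*Moreover, $\mathbb EM_n=hn/(\log n-\log\log n+O(1))$.*

When $\sigma=0$, the sequence $U_n$ is bounded and all the fluctuations lie in the error term. The next theorem identifies them. It also shows that the order of the error in (2.5) cannot be improved in general.

THEOREM 2.6. *If $\sigma=0$, then $\operatorname{Var}M_n\asymp n/\log^3n$ as $n\to\infty$, and $(M_n-\mathbb EM_n)/\sqrt{\operatorname{Var}M_n}$ converges in law to a standard normal variable.*

**3. Fluctuations of the number of phrases and of the redundancy.** Together, Theorems 2.5 and 2.6 settle Ziv's conjecture for the whole class.

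THEOREM 3.1. *For every Gibbs source,*

$$\frac{M_n-\mathbb EM_n}{\sqrt{\operatorname{Var}M_n}}\Longrightarrow\mathcal N(0,1),$$

*with convergence of all moments. If $\sigma>0$, then $\operatorname{Var}M_n\sim\sigma^2n/\log^2n$.*

For a biased memoryless source, $\sigma^2=\operatorname{Var}\log\mu(X_1)$, and we recover the variance found in [8]. Since (2.5) is a maximal inequality, it also gives results on trajectories.

PROPOSITION 3.2. *If $\sigma>0$, the processes*

$$\frac{\log n}{\sigma\sqrt n}\big(M_{\lfloor sn\rfloor}-\mathbb EM_{\lfloor sn\rfloor}\big),\qquad 0\le s\le1,$$

*converge in law to standard Brownian motion, and almost surely*

$$\limsup_{n\to\infty}\frac{(M_n-\mathbb EM_n)\log n}{\sqrt{2n\log\log n}}=\sigma.$$

The LZ78 code spends $\lceil\log_2(qj)\rceil$ bits on the $j$th phrase, and $O(\log n)$ bits on the last, incomplete one. Let $B_n$ be the total number of bits, and let $R_n=B_n\log2-S_n$ be the pointwise redundancy.

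PROPOSITION 3.3. *For every Gibbs source, $\mathbb ER_n=O(n/\log n)$ and*

$$\|R_n-\mathbb ER_n\|_p\le C\sqrt{n/\log n}.$$

The order of the mean is known for Markov sources [16]. The point here is the bound on the fluctuations.

**4. Proofs.** Unless stated otherwise, sums over $w$ run over nonempty words.

4.1. *Waiting times.* After decreasing $\gamma$ and increasing $\theta$, we have

$$\mu_w\ge\gamma\mu_{w^-},\qquad \mu_w\le C\theta^{|w|-|v|}\mu_v\quad(v\preceq w).\tag{4.1}$$

The second bound follows from (2.1), because every past has at least two continuations of some fixed length. Thus an infinite sequence has boundedly many prefixes with probability in a given interval $(x,2x]$. Integrating over the sequence gives

$$\sum_{w:\,x<\mu_w\le2x}\mu_w\le C.\tag{4.2}$$

Given a time horizon $t\ge1$, put $\beta_w=1+|\log(t\mu_w)|$. By (4.2), for fixed $a>0$ and $j\ge0$,

$$\sum_w\mu_w\beta_w^j\min\{t\mu_w,(t\mu_w)^{-1}\}^a\le C_{a,j}.\tag{4.3}$$

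Let $f_w(\omega)=g(w|\omega)/\mu_w$, with $f_\varnothing=1$. The ratio $\mu_{wa}/\mu_w$ is an average of values $g(a|\omega'w)$. So (2.2) gives $f_{wa}=(1+O(\theta^{|w|}))f_w$, and the factor is at least $\gamma$ when it is not zero. Consequently,

$$f_w(\omega)\in\{0\}\cup[c,C],\qquad |f_w-f_v|\le C\theta^{|v|}f_v\quad(v\preceq w).\tag{4.4}$$

If also $|v|\ge k$, then $f_v$ and $f_w$ have the same support, and $f_w\asymp f_v$.

Put $\lambda=\sqrt\theta$ and $\kappa=\sqrt\lambda$. For $\phi:\Omega\to\mathbb R$, let

$$\|\phi\|=\sup|\phi|+\sup_j\lambda^{-j}\operatorname{var}_j\phi,$$

where $\operatorname{var}_j\phi$ is the largest difference between values of $\phi$ on pasts with the same last $j$ letters. By (2.1) and (2.2), $\operatorname{var}_jf_w\le C\theta^j$. Since $\min\{\theta^j,\theta^{|w|}\}\le\lambda^{j+|w|}$,

$$\|f_w\|\le C,\qquad\|f_w-f_{w^-}\|\le C\lambda^{|w|}.\tag{4.5}$$

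Attach independent mean-one exponential variables $E_w$, called *clocks*, to the nonempty words. Define

$$T_w=\sum_{\varnothing\ne v\preceq w}E_v/\mu_v,\qquad T_\varnothing=0.$$

LEMMA 4.1. *Uniformly in $w$:*

(a) *$\mathbb P(\mu_wT_w>x)\le Ce^{-cx}$ for $x>0$;*

(b) *$\mathbb P(T_w\le t)\le C(t\mu_w)^2$ for $t\ge1$;*

(c) *for each fixed $x>0$, $\mathbb P(\mu_wT_w<x)$ is bounded away from zero.*

PROOF. By (4.1), $\mu_wT_w$ is stochastically dominated by $C\sum_{j\ge0}\theta^jE_j'$, where the $E_j'$ are independent exponentials. This sum has an exponential moment and charges every neighborhood of zero, which gives (a) and (c). For (b), use the last two clocks in $T_w$. The case $|w|\le1$ is trivial. $\square$

A *schedule* is a measurable family $(\pi_s)_{s\ge0}$ of probability measures on $\Omega$. Put $\nu_u=\int_0^u\pi_s\,ds$. Define the *entrance times* by $\tau_\varnothing=0$ and

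$$\tau_w=\inf\{u\ge\tau_{w^-}:\ \mu_w(\nu_u-\nu_{\tau_{w^-}})(f_w)\ge E_w\}.\tag{4.6}$$

The dictionary at time $u$ is $\mathcal D(u)=\{w:\tau_w\le u\}$. Its boundary $\partial\mathcal D(u)$ consists of the words with $\tau_{w^-}\le u<\tau_w$. For every schedule,

$$\tau_w\ge cT_w,\qquad\nu_u(f_w)\le CT_w\quad\text{for finite }u\le\tau_w.\tag{4.7}$$

To see this, split the time interval at the entrance times of the prefixes $v$ of $w$. Use $f_v\le C$ for the first bound and $f_w\le Cf_v$ for the second.

We use deterministic schedules and one random schedule, the *true* one. In the latter, $\pi_s$ is the unit mass at a past $\omega(s)$. The initial past has law $\mu$ and is independent of the clocks, and $w$ is appended to the current past at time $\tau_w$.

In both cases, lack of memory shows that a boundary word $w$ enters at rate $\mu_w\pi_s(f_w)$. Every infinite text has exactly one prefix in the boundary, so these rates add up to one. The number $N(u)$ of entrances is therefore a Poisson process of rate one. For the true schedule the rates are $g(w|\omega(s))$. Hence *the successive words have the law of the LZ78 phrases, and together with the initial past they are independent of $N$*.

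For an interval $I\subseteq[0,t]$ of length $L\ge1$ and for $p\ge4$, we have in both cases

$$\Big\|\Big(\sum_w\beta_w^2\mathbf 1\{\tau_w\in I\}\Big)^{1/2}\Big\|_p\le C\sqrt L\,(t/L)^{1/(2p)}.\tag{4.8}$$

Indeed, let $Y=\sum_w\beta_w^{2p}\mathbf 1\{\tau_w\le t\}$. Then $\mathbb EY\le Ct$ by (4.7), Lemma 4.1(b) and (4.3). If $N_I$ is the number of entrances in $I$, Hölder's inequality bounds the $p$th power of the left side of (4.8) by

$$\mathbb E\big[N_I^{(p-1)/2}Y^{1/2}\big]\le CL^{(p-1)/2}t^{1/2}.$$

4.2. *Deterministic schedules.* For a deterministic schedule, the density of $\tau_w$ is

$$\alpha_s(w)=\mu_w\pi_s(f_w)\,\mathbb P(w\in\partial\mathcal D(s)).$$

For every word $b$,

$$\sum_{w\succ b}\alpha_s(w)=\mu_b\pi_s(f_b)\,\mathbb P(\tau_b\le s).\tag{4.9}$$

The first lemma says that a phrase can end in any way, however it begins.

LEMMA 4.2. *Suppose that $|b|\ge k$, $|z|=k$ and $\mu_b\nu_s(f_b)\ge\gamma^k$. Then*

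$$\sum_{w\succ b,\ w\text{ ends with }z}\alpha_s(w)\ge c\,\mu_b\pi_s(f_b),$$

*where $c$ depends only on the source.*

PROOF. Put $y=\nu_s(f_b)$, and consider the minimal words $v\succeq b$ with $y\mu_v\le1$. Their total mass is $\mu_b$, and each satisfies $y\mu_v\ge\gamma^k$. By mixing, each can be extended by a fixed positive number of letters to a word $w$ ending with $z$. These words $w$ are distinct, have total mass at least $c\mu_b$, and satisfy $c\le y\mu_w\le1$.

For such a word, $f_w\asymp f_{w^-}\asymp f_b$. By (4.6) and (4.7), we have $w\in\partial\mathcal D(s)$ as soon as $CT_{w^-}<y$ and $E_w>C$. These two events are independent, and their probabilities are bounded below by Lemma 4.1(c). Summing over $w$ proves the lemma. $\square$

LEMMA 4.3. *Consider a deterministic schedule with $\pi_s(f_w)\ge c$ for all $s,w$. Let $a_s(w)$ be deterministic and measurable in $s$. Let $\zeta_w$ be independent random variables, independent of the clocks. Assume $|a_s(w)|,|\zeta_w|\le C\beta_w$, and put*

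$$F(u)=\int_0^u\sum_{w\in\partial\mathcal D(s)}\mu_wa_s(w)\,ds,\qquad G(u)=\sum_w\zeta_w\mathbf 1\{\tau_w\le u\}.$$

*If $p\ge4$ and $I\subseteq[0,t]$ is an interval of length $L\ge1$, then the oscillations of $F-\mathbb EF$ and $G-\mathbb EG$ on $I$ have $L^p$ norm at most $C\sqrt L\,(t/L)^{1/(2p)}$.*

PROOF. By Jensen's inequality, (4.7), Lemma 4.1(b) and (4.2), for $s\le t$,

$$\mathbb E\Big(\sum_{w\in\partial\mathcal D(s)}\mu_w\beta_w\Big)^p\le\sum_w\mu_w\beta_w^p\,\mathbb P(\tau_{w^-}\le t)\le C(1+\log t)^{p+1}\le C\sqrt t.\tag{4.10}$$

By dominated convergence, we may therefore assume that $a_s(w)=0$ outside a finite set of words.

We first show that changing $E_v$ by $\varepsilon$ changes each $\tau_w$ with $w\succeq v$ by at most $C|\varepsilon|/\mu_v$. The other entrance times do not change. Put

$$y_w=\nu_{\tau_w}(f_w)=\nu_{\tau_{w^-}}(f_w)+E_w/\mu_w.$$

The change in $y_v$ is $\varepsilon/\mu_v$. For $w\succ v$, (4.4) bounds the absolute change in $y_w$ by $1+C\theta^{|w|}$ times that in $y_{w^-}$. The product of these factors is bounded, and $\pi_s(f_w)\ge c$, so the claim follows.

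Take $I$ closed, and let $H$ be the increment of $F$ over $I$. The time $\tau_w$ appears only in the terms indexed by $w$ and its children. As a function of $\tau_w$, the increment $H$ is $C\mu_w\beta_w$-Lipschitz, and it is locally constant outside $I$. Hence, almost everywhere,

$$\Big|\frac{\partial H}{\partial E_v}\Big|\le C\sum_{w\succeq v}\frac{\mu_w}{\mu_v}x_w,\qquad x_w=\beta_w\mathbf 1\{\tau_w\in I\}.$$

We now use the second moment estimate

$$\sum_v\Big(\sum_{w\succeq v}\frac{\mu_w}{\mu_v}x_w\Big)^2\le C\sum_wx_w^2.\tag{4.11}$$

To prove it, restrict first to $|w|=|v|+j$. Then $\sum_w(\mu_w/\mu_v)^2\le C\theta^j$ by (4.1), and each $w$ has at most one such prefix $v$. By Cauchy–Schwarz, the restricted operator has $\ell^2$ norm at most $C\theta^{j/2}$. Summing over $j$ gives (4.11).

Products of exponential laws satisfy the Poincaré inequality $\operatorname{Var}H\le4\,\mathbb E|\nabla H|^2$; see [3]. Applying it to powers of $|H-\mathbb EH|$ gives the usual dimension-free bound $\|H-\mathbb EH\|_p\le C\||\nabla H|\|_p$. With (4.11) and (4.8), this yields

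$$\|H-\mathbb EH\|_p\le C\sqrt L\,(t/L)^{1/(2p)}.$$

Now bisect $I$ until the pieces have length in $[1,2)$. The largest centered increment at level $j$ has norm at most

$$C\,2^{-j(1/2-3/(2p))}\sqrt L\,(t/L)^{1/(2p)},$$

which is summable in $j$. By (4.10), the largest oscillation within a final piece has norm at most $CL^{1/p}t^{1/(2p)}$. This proves the assertion for $F$.

Finally, reveal $\zeta_w$ at time $\tau_w$. The compensator of $G$ is then of the form $F$, with $a_s(w)=\pi_s(f_w)\mathbb E\zeta_w$. The remaining martingale is bounded by the Burkholder–Davis–Gundy inequality and (4.8). $\square$

4.3. *Stability of the feedback.* We construct a deterministic schedule that imitates the true one. Its associated objects carry a bar. In this subsection and the next, unbarred objects refer to the true schedule. *Both schedules use the same clocks.*

Set $\bar\pi_s=\mu$ for $s<2$. For $s\ge1$, set

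$$\bar\pi_{s+1}(\phi)=\sum_w\mu_w\,\mathbb P(w\in\partial\bar{\mathcal D}(s))\int f_w(\omega)\phi(\omega w)\,\bar\pi_s(d\omega).\tag{4.12}$$

The right side involves only the schedule up to time $s$, and equals one when $\phi=1$. So (4.12) defines a schedule recursively.

Since $\mu(f_b)=1$, Lemma 4.2 applies whenever $|b|=k$ and $s\ge1$. Summing over these $b$ shows that $\bar\pi_{s+1}$ gives mass at least $c$ to the pasts ending with any prescribed word $z$ of length $k$. Every word $w$ can follow some such $z$. By (4.4) and (4.6),

$$\bar\pi_s(f_w)\asymp1\quad\text{for all }s,w,\qquad\bar\tau_w\asymp T_w.\tag{4.13}$$

In particular, Lemma 4.3 applies to this schedule.

Define

$$\delta_u=\nu_u-\bar\nu_u,\qquad\delta_t^*(\phi)=\sup_{u\le t}|\delta_u(\phi)|,\qquad D_t=\sup_w\kappa^{-|w|}\delta_t^*(f_w-f_{w^-}).$$

Then $\delta_t^*(f_w-f_b)\le C\kappa^{|b|}D_t$ for $b\preceq w$. Since $\delta_u(1)=0$, we also have $\delta_t^*(f_w)\le CD_t$. Put

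$$\Gamma_w(u,\psi)=(\nu_{\tau_w\wedge u}-\nu_{\tau_{w^-}\wedge u})(\psi),$$

and define $\bar\Gamma_w$ in the same way. Finally, given $u$ and a word $b$, define the time $u_b$ by

$$\bar\nu_{u_b}(f_b)=\nu_u(f_b).$$

By (4.13), $u_b\le Cu$. Part (b) of the next lemma says that, among extensions of $b$, the true dictionary at time $u$ is close to the barred dictionary at time $u_b$.

LEMMA 4.4. *The following hold for all $u\le t$.*

(a) *$|\Gamma_w(u,\psi)-\bar\Gamma_w(u,\psi)|\le2\delta_t^*(\psi)+C\|\psi\|D_t$.*

(b) *If $w\succ b$ and exactly one of the inequalities $\tau_w\le u$ and $\bar\tau_w\le u_b$ holds, then $\bar\tau_w\le Ct$ and*

$$|\bar\tau_w-u_b|\le C(T_b+\kappa^{|b|}D_t).$$

PROOF. The argument is pathwise. Replace $\pi_s$ by $\bar\pi_s$ for $s>t$. This does not affect the statement. It makes all entrance times finite, and it makes $\delta_s$ constant for $s\ge t$.

Let $e_w=(\nu_{\tau_w}-\bar\nu_{\bar\tau_w})(f_w)$. By (4.13),

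$$|\tau_w-\bar\tau_w|\le C(|e_w|+D_t).$$

Write $v=w^-$. Since the clock $E_w$ is shared, $e_w=(\nu_{\tau_v}-\bar\nu_{\bar\tau_v})(f_w)$. Therefore

$$e_w-e_v=\delta_{\tau_v}(f_w-f_v)+(\bar\nu_{\tau_v}-\bar\nu_{\bar\tau_v})(f_w-f_v),$$

and $|e_w-e_v|\le C\kappa^{|w|}(D_t+|e_v|)$. Starting from $e_\varnothing=0$, iteration gives $|e_w|\le CD_t$. Thus $|\tau_w-\bar\tau_w|\le CD_t$, which implies (a).

By (4.7), $|e_b|\le CT_b$. Summing the increments from $b$ to $w$ gives

$$|e_w|\le CT_b+C\kappa^{|b|}D_t.$$

Also $|u_b-u|\le CD_t$, and so

$$(\nu_u-\bar\nu_{u_b})(f_w)=\delta_u(f_w-f_b)+(\bar\nu_u-\bar\nu_{u_b})(f_w-f_b)=O(\kappa^{|b|}D_t).$$

It follows that the numbers $(\nu_u-\nu_{\tau_w})(f_w)$ and $(\bar\nu_{u_b}-\bar\nu_{\bar\tau_w})(f_w)$ differ by at most $C(T_b+\kappa^{|b|}D_t)$. Under the hypothesis of (b), one is nonnegative and the other nonpositive. Each therefore obeys this bound in absolute value, and (4.13) gives the estimate on $|\bar\tau_w-u_b|$.

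Lastly, either $\bar\tau_w\le u_b\le Ct$, or $\tau_w\le t$. In the second case $\bar\tau_w\le CT_w\le Ct$ by (4.7). $\square$

PROPOSITION 4.5. *For $t\ge1$ and $p<\infty$,*

$$\|\delta_t^*(\phi)\|_p\le C\|\phi\|\sqrt t,\qquad\|D_t\|_p\le C\sqrt t.$$

PROOF. We may take $p\ge4$ so large that $q\kappa^p<1$. Put

$$\Delta=\sup_{\|\phi\|\le1}\|\delta_t^*(\phi)\|_p\le2t.$$

By (4.5), $\|D_t\|_p^p\le C\Delta^p\sum_jq^j\kappa^{jp}$. So $\|D_t\|_p\le C\Delta$, and it suffices to bound $\Delta$.

Fix an integer $r\ge k$, to be chosen at the end. In this proof $b$ and $b'$ range over words of length $r$. We write $Y(u)\simeq Y'(u)$ if

$$\Big\|\sup_{u\le t}|Y(u)-Y'(u)|\Big\|_p\le C_r\sqrt t+C\kappa^r\Delta,$$

where *only $C_r$ may depend on $r$*.

Let $\|\phi\|\le1$. For each $w$, fix a past $\omega^w$ ending with $w$, and set

$$\phi_w=\phi(\omega^w),\qquad\psi_w(\omega)=f_w(\omega)\big(\phi(\omega w)-\phi_w\big).$$

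Then $|\psi_w|\le f_w$ and $\|\psi_w\|\le C\lambda^{|w|}$.

*Step 1: reduction to the contents of the dictionary.* The process

$$\phi(\omega(u))-\phi(\omega(0))-\sum_w\phi_w\mathbf 1\{\tau_w\le u\}$$

has bounded jumps, occurring at rate one. Its compensator is $\sum_w\mu_w\Gamma_w(u,\psi_w)-\nu_u(\phi)$. By the Burkholder–Davis–Gundy inequality,

$$\nu_u(\phi)\simeq\sum_w\phi_w\mathbf 1\{\tau_w\le u\}+\sum_w\mu_w\Gamma_w(u,\psi_w).$$

On the other hand, integrating (4.12) gives

$$\bar\nu_u(\phi)=\sum_w\phi_w\int_0^u\bar\alpha_s(w)\,ds+\mathbb E\sum_w\mu_w\bar\Gamma_w(u,\psi_w)+O(1).$$

For $|w|\le r$, both $\mu_w|\Gamma_w(u,\psi_w)|$ and $\mu_w|\bar\Gamma_w(u,\psi_w)|$ are at most $E_w$. For $|w|>r$, Lemma 4.4(a) gives

$$\Big\|\sup_{u\le t}|\Gamma_w(u,\psi_w)-\bar\Gamma_w(u,\psi_w)|\Big\|_p\le C\lambda^{|w|}\Delta.$$

The words of each length have total mass one, so $\sum_w\mu_w\Gamma_w\simeq\sum_w\mu_w\bar\Gamma_w$. By Lemma 4.3, the last sum may be replaced by its mean. Subtracting, we obtain

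$$\delta_u(\phi)\simeq\sum_w\phi_w\Big(\mathbf 1\{\tau_w\le u\}-\int_0^u\bar\alpha_s(w)\,ds\Big).\tag{4.14}$$

*Step 2: passage to the barred dictionary.* Words of length at most $r$ contribute at most $C_r$ to (4.14). For $w\succ b$, replace $\mathbf 1\{\tau_w\le u\}$ by $\mathbf 1\{\bar\tau_w\le u_b\}$. By Lemma 4.4(b), this affects only words for which $\bar\tau_w$ lies in a certain subinterval of $[0,Ct]$ of length at most $C(T_b+\kappa^rD_t)$.

Consider the counting function $s\mapsto\#\{w\succ b:\bar\tau_w\le s\}$. Its mean is $C\mu_b$-Lipschitz by (4.9). Its largest deviation from its mean on $[0,Ct]$ has norm at most $C\sqrt t$ by Lemma 4.3. The total replacement error, uniformly in $u$, therefore has norm at most

$$C_r\sqrt t+C\sum_b\mu_b\|T_b+\kappa^rD_t\|_p\le C_r\sqrt t+C\kappa^r\Delta.$$

Apply Lemma 4.3 once more, to $\sum_{w\succ b}\phi_w\mathbf 1\{\bar\tau_w\le s\}$. The estimate is uniform in $s\le Ct$, so it holds at the random time $u_b$. Hence

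$$\delta_u(\phi)\simeq\sum_b\int_u^{u_b}\sum_{w\succ b}\bar\alpha_s(w)\phi_w\,ds.\tag{4.15}$$

*Step 3: contraction.* By (4.13), there is a time $s_r$ after which Lemma 4.2 applies to every $b$. For $s\ge s_r$, define a probability measure on $\Omega$ by

$$Q_{b,s}(\phi)=\frac{\sum_{w\succ b}\bar\alpha_s(w)\phi_w}{\sum_{w\succ b}\bar\alpha_s(w)}.$$

For $s<s_r$, let $Q_{b,s}=\mu$. Lemma 4.2, (4.9) and (4.4) give

$$Q_{b,s}(f_{b'})\ge c_0>0,\tag{4.16}$$

where $c_0$ does not depend on $r$.

By (4.9), replacing the integrand in (4.15) by $\mu_b\bar\pi_s(f_b)Q_{b,s}(\phi)$ costs at most $C\sum_b\mu_b(s_r+\mathbb E\bar\tau_b)\le C_r$. By the definition of $u_b$,

$$\int_u^{u_b}\mu_b\bar\pi_s(f_b)\,ds=\mu_b\delta_u(f_b)=:y_b(u).$$

Consequently,

$$\delta_u(\phi)\simeq\sum_by_b(u)Q_b^u(\phi),\tag{4.17}$$

where $Q_b^u$ is a random average of the measures $Q_{b,s}$. It does not depend on $\phi$, and it satisfies (4.16).

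The matrix $K(b,b')=\mu_{b'}Q_b^u(f_{b'})$ is stochastic, with $K(b,b')\ge c_0\mu_{b'}$. Since $\sum_by_b(u)=\delta_u(1)=0$,

$$\sum_{b'}\Big|\sum_by_bK(b,b')\Big|=\sum_{b'}\Big|\sum_by_b\big(K(b,b')-c_0\mu_{b'}\big)\Big|\le(1-c_0)\sum_b|y_b|.$$

Apply (4.17) to the functions $f_{b'}$, whose norms are uniformly bounded. Take absolute values and average with the weights $\mu_{b'}$. The last display then gives $\sum_b|y_b(u)|\simeq0$.

Returning to (4.17), we get $\delta_u(\phi)\simeq0$ uniformly over $\|\phi\|\le1$. In other words,

$$\Delta\le C_r\sqrt t+C\kappa^r\Delta.$$

Choose $r$ so that $C\kappa^r\le1/2$. $\square$

We can now bound the true waiting times. If $\tau_w\ge s$, then (4.7) and (4.13) give $cs\le CT_w+|\delta_s(f_w)|$. Take $s=x/\mu_w$ with $x\ge1$, and use Lemma 4.1(a) and Proposition 4.5. For every $p$, we obtain

$$\mathbb P(\mu_w\tau_w>x)\le Cx^{-p}.\tag{4.18}$$

This bound is trivial for $0<x<1$. By (4.13), it also holds for $\bar\tau_w$.

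4.4. *Proof of Theorem* 2.4. Take $p\ge4$ and $t=2m$. Put

$$\Xi(u)=I_{N(u)}-N(u)\log t,\qquad\chi_w=-f_w\log(t\mu_wf_w),$$

with $0\log0=0$. By (4.4) and (4.5), $\|\chi_w\|\le C\beta_w$.

The jump of $\Xi$ at $\tau_w$ is at most $C\beta_w$ in absolute value, and the compensator of $\Xi$ is $\sum_w\mu_w\Gamma_w(u,\chi_w)$. By (4.8), the supremum of the martingale part on $[0,t]$ has norm at most $C\sqrt t$. By Lemma 4.3, the same is true of $\sum_w\mu_w\bar\Gamma_w(u,\chi_w)$ minus its mean. It remains to estimate

$$Z_w=\sup_{u\le t}|\Gamma_w(u,\chi_w)-\bar\Gamma_w(u,\chi_w)|.$$

Suppose first that $t\mu_w\le1$. Lemma 4.4(a) and Proposition 4.5 give $\|Z_w\|_{2p}\le C\beta_w\sqrt t$. Moreover, $Z_w=0$ unless $T_{w^-}\le Ct$. By Lemma 4.1(b) and Hölder's inequality,

$$\|Z_w\|_p\le C\beta_w\sqrt t\,(t\mu_w)^{1/p}.$$

Suppose next that $t\mu_w>1$, and put $t_j=2^j/\mu_w$. On the event $\max\{\tau_w,\bar\tau_w\}\le t_j$, both functions in the definition of $Z_w$ are constant after $t_j$. Lemma 4.4(a), with horizon $t_j$, then gives

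$$Z_w\le2\delta^*_{t_j}(\chi_w)+C\beta_wD_{t_j}.$$

Decompose according to the least such $j\ge0$. Use Hölder's inequality, Proposition 4.5, and (4.18) with exponent $2p$. This yields

$$\|Z_w\|_p\le C\beta_w\sum_{j\ge0}2^{-j}\sqrt{t_j}\le C\beta_w\sqrt t\,(t\mu_w)^{-1/2}.$$

By (4.3), $\sum_w\mu_w\|Z_w\|_p\le C\sqrt t$. Thus there is a deterministic function $a$ such that

$$\Big\|\sup_{u\le2m}|\Xi(u)-a(u)|\Big\|_p\le C\sqrt m.$$

The process $N$ is independent of the source, and $\mathbb P(N(2m)\ge m)\ge1/2$. By Fubini's theorem, the same bound holds, with a larger constant, for some fixed realization of $N$ with $N(2m)\ge m$. Evaluating at its first $m$ jump times gives deterministic numbers $a_j$ such that

$$\Big\|\max_{j\le m}|I_j-a_j|\Big\|_p\le C\sqrt m.$$

Replacing $a_j$ by $\mathbb EI_j$ at most doubles the bound. This proves (2.3).

For (2.4), let $\xi=I_m-I_{m-1}-\log m$. Given the past, $W_m$ has at most $qm$ possible values. Hence $\mathbb P(\xi>x)\le qe^{-x}$.

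For the other tail, use $\mathbb P(N(m/2)\le m-1)\ge1/2$, independence and (4.18):

$$\mathbb P(W_m=w)\le C\mu_w\,\mathbb P(w\notin\mathcal D_{m-1})\le C\mu_w\,\mathbb P(\tau_w>m/2)\le C\mu_w(m\mu_w)^{-1}.$$

By (4.3), $\mathbb E\log^+(m\mu_{W_m})\le C$. Since $\xi=-\log(m\mu_{W_m})+O(1)$, the proof is complete.

4.5. *Proof of Theorem* 2.5. The function $J$ is nondecreasing, and (2.4) gives $J(m)-J(m-1)=\log m+O(1)$. Let $m_n=\max\{m:J(m)\le hn\}$. Then

$$J(m_n)=hn+O(\log n),\qquad m_n=\frac{hn}{\log n-\log\log n+O(1)}.$$

Since the phrases are distinct, $M_n+1\le C_1n/\log n$ deterministically [17].

The average of $\log(j/m_n)$ over the integers $j$ between $M_n$ and $m_n$ is bounded. For $M_n>m_n$ this follows from the preceding bound, and for $M_n<m_n$ it follows from $m!\ge(m/e)^m$. Therefore, for large $n$,

$$J(M_n)-J(m_n)=(M_n-m_n)\big(\log n+O(\log\log n)\big).\tag{4.19}$$

By (4.4),

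$$I_{M_n}-C\le S_n\le I_{M_n+1}+C.\tag{4.20}$$

Put $V_n=\max_{j\le C_1n/\log n}|I_j-J(j)|$. Then (4.20) implies

$$J(M_n)=S_n+O(V_n+\log n).\tag{4.21}$$

Combining (4.19) and (4.21), we get

$$\Big|M_n-m_n-\frac{U_n}{\log n}\Big|\le C\Big(1+\frac{V_n}{\log n}+\frac{|U_n|\log\log n}{\log^2n}\Big).\tag{4.22}$$

By Theorem 2.4 and Proposition 2.2, the maximum of the right side over $2^i\le n\le2^{i+1}$ has norm at most $C2^{i/2}i^{-3/2}$. Summing over $i$ proves (2.5) with $m_j$ in place of $\mathbb EM_j$.

Taking expectations shows that $|\mathbb EM_n-m_n|\le C\sqrt{n/\log^3n}$. Both assertions of the theorem follow.

4.6. *Proof of Theorem* 2.6. Now $\mu$ is Markov of order $k$, and $I_m=h|W_1\cdots W_m|+O(1)$. We first show that $I_m$ is asymptotically normal on the scale $\sqrt m$.

In this proof $b$ and $b'$ have length $k$. A word $w$ is *long* if $|w|>k$, and $b(w)$ is then its prefix of length $k$. The number of phrases that are not long is bounded by a constant. The times $T_w$ are the entrance times of the constant schedule $\pi_s=\mu$, and $\alpha_s(w)$ now denotes their densities. We use a horizon $t=Cm$, with $C$ large.

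*Step 1: another construction of the text.* Give each long word $w$ an independent mark $z_w$ of length $k$, with $\mathbb P(z_w=z)=\mu_{wz}/\mu_w$. For each $b$, list the words $w\succ b$ in increasing order of $T_w$. Generate the text as follows.

- When the current phrase has reached a word $b$ already in the dictionary, complete it to the first unused word $w$ in the list of $b$. Let the next $k$ letters be $z_w$.
- Draw any other letter that is needed from the Markov transition probabilities.

Given the used part of the list of $b$, its next word is a boundary word $w$ with probability $\mu_w/\mu_b$. By the Markov property, the text has the correct law.

The long phrases among the first $m$ are thus the words with $T_w\le s_{b(w)}$. Here $s_b$ is the time of the last word used from the list of $b$. We claim that

$$s_b=\bar s_b+O_{\mathbb P}(\sqrt m),\qquad\text{where }\bar s_b=\bar\nu_m(f_b)\asymp m.\tag{4.23}$$

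Indeed, in the construction of Section 4.1, the number of phrases properly extending $b$ up to time $u$ has compensator $\mu_b(\nu_u-\nu_{\tau_b\wedge u})(f_b)$. By (4.7) and Proposition 4.5, the number of such phrases among the first $m$ is $\mu_b\bar s_b+O_{\mathbb P}(\sqrt m)$. This is a statement about the law of the text, so it holds in the present construction too. The times $T_w-T_b$, $w\succ b$, form a Poisson process of rate $\mu_b$, and (4.23) follows.

*Step 2: removal of the random times.* By Lemma 4.1,

$$\alpha_s(w)\le C\mu_w\min\{e^{-cs\mu_w},(s\mu_w)^2\}\qquad(s\ge1).$$

For long $w$, we also have $\partial_s\alpha_s(w)=\mu_w(\alpha_s(w^-)-\alpha_s(w))$. Hence (4.3) gives, for $s\asymp m$,

$$\sum_{w\text{ long}}\beta_w\alpha_s(w)\le C,\qquad\sum_{w\text{ long}}\beta_w|\partial_s\alpha_s(w)|\le C/m.\tag{4.24}$$

Choose $w\succ b$ with probability proportional to $\alpha_{\bar s_b}(w)$. Let $\eta_b$ be the resulting mean of $h|w|-\log m$, and let $K(b,b')$ be the probability that $z_w=b'$. For large $m$, we have $\eta_b=O(1)$ by (4.24) and (4.9), and $K(b,b')\ge c$ by Lemma 4.2. So the Poisson equation

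$$\eta_b+(Kx)_b-x_b=\eta$$

has a solution $(x,\eta)$ that is bounded uniformly in $m$. Put

$$\zeta_w=h|w|-\log m-\eta+x_{z_w}-x_{b(w)},\qquad G_b(s)=\sum_{w\succ b}\zeta_w\mathbf 1\{T_w\le s\}.$$

Then $|\zeta_w|\le C\beta_w$. The terms involving $x$ telescope along each run of long phrases, so

$$I_m=m(\log m+\eta)+\sum_bG_b(s_b)+O(\log m).$$

By the choice of $(x,\eta)$, the derivative of $\mathbb EG_b$ vanishes at $\bar s_b$. By (4.24), $\mathbb EG_b$ therefore varies by $O(m^{1/3})$ on the interval $|s-\bar s_b|\le m^{2/3}$. On the same interval, Lemma 4.3 with $p=4$ bounds the oscillation of $G_b-\mathbb EG_b$ by $O_{\mathbb P}(m^{3/8})$. With (4.23), we obtain

$$I_m=m(\log m+\eta)+\sum_bG_b(\bar s_b)+o_{\mathbb P}(\sqrt m).\tag{4.25}$$

*Step 3: independent summands.* Let $d$ be the largest integer with $\gamma^{-d}\le m^{1/4}$. For $|v|=d$, put

$$H_v=\sum_{w\succ v}\zeta_w\mathbf 1\{T_w-T_v\le\bar s_{b(v)}\}.$$

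These variables are independent.

Words of length at most $d$ contribute $O(m^{1/4}\log^2m)$ to the sum in (4.25). By Lemma 4.1(a), $\max_{|v|=d}T_v\le m^{1/3}$ with probability tending to one. By (4.24), the sum of $|\zeta_w|$ over words with $0<T_w-\bar s_{b(w)}\le m^{1/3}$ has mean $O(m^{1/3})$. We may therefore replace $\sum_bG_b(\bar s_b)$ by $\sum_vH_v$ in (4.25).

For the constant schedule, the proof of Lemma 4.3 uses only additivity of the weights $\mu_w$ and (4.1). It thus applies to the subtree rooted at $v$, with weights $\mu_w/\mu_v$, times $\mu_v(T_w-T_v)$ and horizon $t\mu_v$. The numbers $\beta_w$ are unchanged. This gives

$$\|H_v-\mathbb EH_v\|_4\le C\sqrt{m\mu_v}.$$

Consequently, $\rho_m^2:=\sum_v\operatorname{Var}H_v\le Cm$. The sum of the centered fourth moments is at most $Cm^2\max_v\mu_v=o(m^2)$.

We next show that $\rho_m^2\ge cm$. Let $d'=\lfloor h^{-1}\log m\rfloor$, which exceeds $d$ for large $m$. There are at least $cm$ words $y$ of length $d'$, each with $\mu_y\asymp1/m$. Condition on all clocks and marks of words of length at most $d'$. The contributions to $\sum_vH_v$ from the proper extensions of different $y$ are then independent.

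By Lemma 4.1(c), the event $T_y\le\bar s_{b(y)}/2$ has probability at least $c$. On this event, the time available to the extensions of $y$ is of order $1/\mu_y$. For any fixed $j$, each of the following outcomes then has conditional probability bounded below:

- No proper extension of $y$ is counted, and the contribution is zero.
- Exactly one chain of $j$ successive extensions is counted, and the contribution is at least $hj(j+1)/2-Cj$.

Fix $j$ so that the last quantity is at least one. Each $y$ then adds at least $c$ to the expected conditional variance, and so $\rho_m^2\ge cm$.

By Lyapunov's theorem, $I_m$, suitably centered and divided by $\rho_m\asymp\sqrt m$, converges in law to $\mathcal N(0,1)$. The moment bound (2.3) allows us to center at the mean. With $Y_m=I_m-J(m)$, we have proved

$$Y_m/\rho_m\Longrightarrow\mathcal N(0,1).$$

*Step 4: return to $M_n$.* Since $U_n$ is bounded, (4.22) gives $M_n-m_n=O_{\mathbb P}(\sqrt{m_n}/\log n)$. By (2.4),

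$$\mathbb E\max_{|j-m_n|\le L}|Y_j-Y_{m_n}|\le CL.$$

Taking $L=\sqrt{m_n/\log n}$ shows that both $Y_{M_n}$ and $Y_{M_n+1}$ equal $Y_{m_n}+o_{\mathbb P}(\sqrt{m_n})$. Then (4.19) and (4.20) give

$$(M_n-m_n)\log n=-Y_{m_n}+o_{\mathbb P}(\sqrt{m_n}).$$

Thus $(M_n-m_n)\log n/\rho_{m_n}$ converges in law to $\mathcal N(0,1)$. By (4.22) it is bounded in every $L^p$, so its mean tends to zero and its variance tends to one. Since $\rho_{m_n}^2\asymp n/\log n$, the theorem follows.

4.7. *Proof of Theorem* 3.1 *and Proposition* 3.2. If $\sigma>0$, Theorem 2.5 shows that

$$\frac{(M_n-\mathbb EM_n)\log n-U_n}{\sqrt n}\longrightarrow0$$

in every $L^p$. Theorem 3.1 then follows from Proposition 2.2. If $\sigma=0$, it follows from Theorem 2.6, with (2.5) providing the uniform integrability of all powers.

For the invariance principle, by (2.5) it suffices to check that

$$n^{-1/2}\max_{2\le j\le n}|U_j|\Big(\frac{\log n}{\log j}-1\Big)\longrightarrow0$$

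in probability. Split the range at $j=n/\log^3n$, and apply the maximal inequality of Proposition 2.2 to each part.

Finally, apply (2.5) with $p=8$ along $n=2^i$. By the Borel–Cantelli lemma, almost surely

$$M_n-\mathbb EM_n-\frac{U_n}{\log n}=O\Big(\frac{\sqrt n}{(\log n)^{5/4}}\Big).$$

The law of the iterated logarithm therefore passes from $U_n$ to $M_n$.

4.8. *Proof of Proposition* 3.3. By (2.4), the function

$$\Phi(m)=(\log2)\sum_{j\le m}\lceil\log_2(qj)\rceil-J(m)$$

has bounded increments. By (4.21),

$$R_n=\Phi(M_n)+O(V_n+\log n)=\Phi(m_n)+O\big(|M_n-m_n|+V_n+\log n\big).$$

The first term is deterministic and is $O(n/\log n)$. By Theorem 2.4 and (4.22), the second has $L^p$ norm $O(\sqrt{n/\log n})$. This proves both assertions.

## REFERENCES

[1] ABADI, M., CHAZOTTES, J.-R., REDIG, F. and VERBITSKIY, E. (2004). Exponential distribution for the occurrence of rare patterns in Gibbsian random fields. *Comm. Math. Phys.* **246**.

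[2] ALDOUS, D. and SHIELDS, P. (1988). A diffusion limit for a class of randomly-growing binary trees. *Probab. Theory Related Fields* **79**.

[3] BOBKOV, S. and LEDOUX, M. (1997). Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution. *Probab. Theory Related Fields* **107**.

[4] BOWEN, R. (1975). *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms. Lecture Notes in Math.* **470**. Springer.

[5] CHAZOTTES, J.-R., REDIG, F. and VERBITSKIY, E. (2006). On approximate pattern matching for a class of Gibbs random fields. *Ann. Appl. Probab.* **16**.

[6] DAVIS, B. (1990). Reinforced random walk. *Probab. Theory Related Fields* **84**.

[7] HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press.

[8] JACQUET, P. and SZPANKOWSKI, W. (1995). Asymptotic behavior of the Lempel–Ziv parsing scheme and digital search trees. *Theoret. Comput. Sci.* **144**.

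[9] JACQUET, P. and SZPANKOWSKI, W. (2014). On the limiting distribution of Lempel–Ziv'78 redundancy for memoryless sources. *IEEE Trans. Inform. Theory* **60**.

[10] JACQUET, P. and SZPANKOWSKI, W. (2020). Analysis of Lempel–Ziv'78 for Markov sources. In *Proc. AofA 2020. LIPIcs* **159**.

[11] JACQUET, P., SZPANKOWSKI, W. and TANG, J. (2001). Average profile of the Lempel–Ziv parsing scheme for a Markovian source. *Algorithmica* **31**.

[12] KONTOYIANNIS, I. (1998). Asymptotic recurrence and waiting times for stationary processes. *J. Theoret. Probab.* **11**.

[13] KURTZ, T. G. (1978). Strong approximation theorems for density dependent Markov chains. *Stochastic Process. Appl.* **6**.

[14] LECKEY, K., NEININGER, R. and SZPANKOWSKI, W. (2013). Towards more realistic probabilistic models for data structures: The external path length in tries under the Markov model. In *Proc. SODA 2013*.

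[15] PARRY, W. and POLLICOTT, M. (1990). Zeta functions and the periodic orbit structure of hyperbolic dynamics. *Astérisque* **187–188**.

[16] SAVARI, S. A. (1997). Redundancy of the Lempel–Ziv incremental parsing rule. *IEEE Trans. Inform. Theory* **43**.

[17] ZIV, J. and LEMPEL, A. (1978). Compression of individual sequences via variable-rate coding. *IEEE Trans. Inform. Theory* **24**.
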